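\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CB}{\mathscr{B}}
\newcommand{\CF}{\mathscr{F}}
\newcommand{\CP}{\mathscr{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the invariance principle for the two-dimensional\\ parabolic Anderson model with small potential}
\author{Claude}
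\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chouk, Gairing and Perkowski that the two-dimensional periodic lattice parabolic Anderson model with a small martingale difference potential converges to its continuous counterpart. We compare the semigroup in operator norm with its second order Dyson expansion and control the error by doubling the time step. The proof uses no paracontrolled distributions, no regularity structures and no change of variables.
\end{abstract}

\section{Introduction}

On the periodic lattice $\Z_N^2=(\Z/N\Z)^2$, the parabolic Anderson model (PAM) with small potential is the linear system
\begin{equation}\label{eq:pam}
 \partial_t v_N(t,i)=\Delta_{\mathrm{rw}}v_N(t,i)+\eps\, v_N(t,i)\,\eta_N(i),\qquad t\ge0,\ i\in\Z_N^2,
\end{equation}
where $\eps=2\pi/N$, the operator $\Delta_{\mathrm{rw}}$ generates a symmetric random walk, and the $\eta_N(i)$ are centered with variance one. It describes the mean size of a population of random walkers which branch or die at rates given by the environment. Under diffusive scaling the potential turns into a space white noise $\xi$, and the population grows at a rate of order $\log N$. Chouk, Gairing and Perkowski~\cite{CGP} proved that, after this growth is removed, the solution converges to that of the singular equation
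\begin{equation}\label{eq:cpam}
 \partial_t u=\Delta u+u\diamond\xi=\Delta u+u(\xi-\infty).
\end{equation}
They only need the $\eta_N(i)$ to be martingale differences with $p>6$ moments, and they allow initial conditions in the Besov space $B^0_{1,\infty}$.

\medskip

Here we give an elementary proof of their theorem, see Theorem~\ref{thm:main}. Let $P_t$ be the semigroup of the rescaled walk, $V$ the rescaled potential, $c$ the renormalization constant, and $S_t$ the semigroup with potential $V-c$. We compare $S_t$ with $Q_t=P_t+A_t+B_t$, where
\begin{equation}\label{eq:AB}
 A_t=\int_{s_0+s_1=t}P_{s_0}VP_{s_1}\dd s,\qquad
 B_t=\int_{s_0+s_1+s_2=t}P_{s_0}VP_{s_1}VP_{s_2}\dd s-ctP_t .
\end{equation}
Burkholder's inequality and a heat kernel bound show that, as operators on $L^\infty$ and uniformly in $N$, these two terms have size $t^\gamma$ and $t^{2\gamma}$ for every $\gamma<1/2-1/p$. Moreover,
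\[
 S_t^2-S_{2t}=0,\qquad Q_t^2-Q_{2t}=A_tB_t+B_tA_t+B_t^2=O(t^{3\gamma}).
\]
So when $t$ is doubled, the error $S_t-Q_t$ is essentially doubled and picks up a term of order $t^{3\gamma}$. The condition $p>6$ is exactly what allows us to take $3\gamma>1$, and then an induction over dyadic times gives $S_t-Q_t=O(t^{3\gamma})$ uniformly in $N$. Hence $S_t$ is close to $(Q_\tau)^{t/\tau}$ for a small but fixed $\tau$. Since $Q_\tau$ is an explicit quadratic polynomial in the potential, we can pass to the limit by dominated convergence. Distributional initial conditions need no further input: the bound $S_t-P_t=O(t^\gamma)$ and the semigroup property already imply a bound in Besov spaces.

\medskip

Equation~\eqref{eq:cpam} was first solved with regularity structures~\cite{Hairer} and with paracontrolled distributions~\cite{GIP}. The proof in~\cite{CGP} rewrites~\eqref{eq:pam} as an equation on the continuous torus, applies paracontrolled calculus, and controls the resulting aliasing through an additional random operator. Martin and Perkowski~\cite{MP} removed that operator by developing paracontrolled calculus on lattices. Theirs is the simplest earlier route that we know of; it also covers infinite lattices and nonlinear equations, for i.i.d.\ potentials with $p>14$ moments. Discrete regularity structures are developed in~\cite{HM,EH}. For mollified noise, Hairer and Labb\'e~\cite{HL} replaced these theories by an exponential change of variables, see also~\cite{MO}. These solutions of the parabolic problem all rest on Schauder estimates and on estimates for products with distributions, which on a lattice must be proved uniformly in the mesh. We need neither, and aliasing needs no separate treatment. In exchange, our argument relies on the linearity of the equation. For Gaussian noise there is also an approach through intersection local times, see~\cite{GX} for small times and~\cite{Deya} for a related one-dimensional model.

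The doubling argument is a time homogeneous case of a well known principle from rough path theory, which appears in Lyons' almost multiplicative functionals~\cite{Lyons}, in Davie's estimate~\cite{Davie}, and in the non-commutative sewing lemma~\cite{FPM}; see~\cite{GHN} for its use in constructing propagators. Operator valued iterated integrals as in~\eqref{eq:AB} and their algebraic relations were used by Gubinelli and Tindel~\cite{GT} for noises that are rough in time. Our observation is that a potential which is constant in time and white in space fits into this scheme with plain $L^\infty$ operator norms. We are not aware of an earlier use of this. Bounds on $S_t-P_t$ for the continuous model were obtained by other methods in~\cite{BDM,FMM}. The two martingale arguments in Section~\ref{sec:mart} are those of~\cite{CGP}, where the moment bound is traced back to~\cite{MW}. We include their short proofs.

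\medskip

Section~\ref{sec:setup} lists the assumptions, states the theorem, and reduces it to a uniform bound and to convergence for smooth initial conditions. Section~\ref{sec:semigroup} is deterministic and contains the doubling argument. In Section~\ref{sec:stoch} we estimate $A_t$ and $B_t$ and pass to the limit. The classical results that we quote are stated in the appendix.

\section{Mathematical set up}\label{sec:setup}

Let $N\ge3$ be odd and set
\[
 \eps=2\pi/N,\qquad \T^2=(\R/2\pi\Z)^2,\qquad \T_N^2=\eps\Z_N^2\subset\T^2,\qquad E_N=\{k\in\Z^2:|k|_\infty<N/2\}.
\]
The walk and the potential in~\eqref{eq:pam} satisfy the following hypotheses.

\begin{description}
 \item[(H$_{\mathrm{rw}}$)] $\Delta_{\mathrm{rw}}\varphi(i)=\sum_{j\in\Z^2\setminus\{0\}}\mu_j(\varphi(i+j)-\varphi(i))$, where the rates $\mu_j\ge0$ depend only on $|j|$ and satisfy $\mu_{(0,1)}>0$, $\sum_j\mu_jj_1^2=2$ and $\sum_j\mu_j|j|^6<\infty$.
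 \item[(H$_{\mathrm{mart}}$)] There are $p>6$ and $M<\infty$ such that for every $N$ and some enumeration $\zeta$ of $\Z_N^2$ the variables $Y_k=\eta_N(\zeta(k))$ satisfy
 \[
  \E[Y_k\,|\,Y_l,\,l<k]=0,\qquad \E[Y_k^2\,|\,Y_l,\,l<k]=1,\qquad \E[|Y_k|^p]\le M.
 \]
\end{description}

Integrals and $L^q$ norms on $\T_N^2$ refer to the measure with mass $\eps^2$ at each point. For a function $\varphi$ on $\T^2$ or on $\T^2_N$ we write $\CF\varphi(k)=\int\varphi(x)e^{-i\langle k,x\rangle}\dd x$ for all $k\in\Z^2$. On the lattice this is $N$-periodic in $k$. The trigonometric interpolation
\[
 \CE_N\varphi(x)=(2\pi)^{-2}\sum_{k\in E_N}\CF\varphi(k)e^{i\langle k,x\rangle},\qquad x\in\T^2,
\]
is an isometry from $L^2(\T_N^2)$ onto the space $\CP_N\subset L^2(\T^2)$ of trigonometric polynomials with frequencies in $E_N$. With the Littlewood--Paley blocks $(\Delta_j)_{j\ge-1}$ on $\T^2$, the Besov norm is $\|f\|_{B^{-\kappa}_{1,\infty}}=\sup_j2^{-j\kappa}\|\Delta_jf\|_{L^1}$.

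\begin{description}
 \item[(H$_{\mathrm{init}}$)] There are $\theta\in\R$ and $\kappa\in[0,1-2/p)$ such that $u_N^0=\eps^\theta\CE_Nv_N(0,\cdot/\eps)$ converges in distribution in $B^{-\kappa}_{1,\infty}$ to some $u^0$.
\end{description}

The hypotheses of~\cite{CGP} imply these with $\kappa=0$. We write $\CB$ for the closure of the trigonometric polynomials in $B^{-\kappa}_{1,\infty}$. This is a separable Banach space. It contains every $u^0_N$, and therefore almost surely $u^0$.

The rescaled potential is $\xi_N=\eps^{-1}\eta_N(\cdot/\eps)$. By Lemma~\ref{lem:clt} below, $\CF\xi_N$ converges in distribution in $\mathbb{C}^{\Z^2}$ to $\CF\xi$, where $\xi$ is a white noise on $\T^2$. The law of the solution to~\eqref{eq:cpam} depends on the joint law of $(u^0,\xi)$. So, as is implicit in~\cite{CGP}, the convergence in (H$_{\mathrm{init}}$) is understood jointly with the potential:
\begin{equation}\label{eq:joint}
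 (u^0_N,\CF\xi_N)\Rightarrow(u^0,\CF\xi)\qquad\text{in }\CB\times\mathbb{C}^{\Z^2}.
\end{equation}
This is automatic if $u^0$ is deterministic or if $u^0_N$ is independent of $\eta_N$. In any case the pairs are tight, and our proof applies along every subsequence on which they converge.

\medskip

The symbol of the negative rescaled generator is
\[
 \lambda_N(k)=\eps^{-2}\psi(\eps k),\qquad\text{where}\qquad\psi(x)=\sum_j\mu_j(1-\cos\langle x,j\rangle).
\]
There are two natural renormalization constants, both of which appear in~\cite{CGP}:
\[
 \tilde c_N=(2\pi)^{-2}\sum_{k\in E_N\setminus\{0\}}\frac1{\lambda_N(k)},\qquad
 c_N=(2\pi)^{-2}\sum_{k\in E_N\setminus\{0\}}\frac1{|k|^2}.
\]

\begin{lemma}\label{lem:symbol}
There is $a\in(0,1]$ with $a|k|^2\le\lambda_N(k)\le|k|^2$ for all $N$ and all $k\in E_N$. As $N\to\infty$ we have $\lambda_N(k)\to|k|^2$ for each $k$, and
\[
 \tilde c_N-c_N\to c_\mu:=(2\pi)^{-2}\int_{[-\pi,\pi]^2}\Big(\frac1{\psi(x)}-\frac1{|x|^2}\Big)\dd x<\infty .
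\]
\end{lemma}

\begin{proof}
Since $\sum_j\mu_j\langle x,j\rangle^2=2|x|^2$, Taylor's formula gives $0\le|x|^2-\psi(x)\lesssim|x|^4$. Keeping only the terms with $|j|=1$ gives $\psi(x)\ge a|x|^2$ on $[-\pi,\pi]^2$. This proves the claims on $\lambda_N$. It also shows that the integrand, which is continuous away from $0$, is bounded. Finally, $\tilde c_N-c_N$ is a Riemann sum for $c_\mu$.
\end{proof}

We set $u_N(t,x)=e^{-t\tilde c_N}\eps^\theta v_N(t/\eps^2,x/\eps)$. If $\Delta^N_{\mathrm{rw}}$ denotes the rescaled generator, then
\begin{equation}\label{eq:lattice}
 \partial_tu_N=\Delta^N_{\mathrm{rw}}u_N+u_N(\xi_N-\tilde c_N)\quad\text{on }\T_N^2,\qquad \CE_Nu_N(0)=u^0_N.
\end{equation}
To describe the limit, fix an even probability density $\rho\in C_c^\infty(\R^2)$. Let $\rho_\delta$ be the periodization of $\delta^{-2}\rho(\cdot/\delta)$, let $\xi_\delta=\rho_\delta*\xi$ and $c_\delta=(2\pi)^{-2}\sum_{k\ne0}|\CF\rho_\delta(k)|^2|k|^{-2}$, and consider the heat equation with smooth potential
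\begin{equation}\label{eq:mollified}
 \partial_tu_\delta=\Delta u_\delta+u_\delta(\xi_\delta-c_\delta)\quad\text{on }\T^2,\qquad u_\delta(0)=u^0 .
\end{equation}
By the solution of~\eqref{eq:cpam} we mean $u=\lim_{\delta\to0}u_\delta$. For $u^0\in B^0_{1,\infty}$ this is the paracontrolled solution, see~\cite[Section~5]{GIP} and~\cite[Section~3.1]{CGP}. That fact only gives the limit its name: the existence of the limit is part of what we prove.

\begin{theorem}\label{thm:main}
Assume (H$_{\mathrm{rw}}$), (H$_{\mathrm{mart}}$) and (H$_{\mathrm{init}}$), and let $T>0$. Then $u_\delta$ converges in probability in $C([0,T],B^{-\kappa}_{1,\infty})$ to a limit $u$, the solution of~\eqref{eq:cpam} with $u(0)=u^0$, and
\[
 \CE_Nu_N\Rightarrow u\qquad\text{in distribution in }C([0,T],B^{-\kappa}_{1,\infty}).
\]
If $u_N$ is defined with $c_N$ in place of $\tilde c_N$, the limit is $e^{tc_\mu}u(t)$. This is the solution of~\eqref{eq:cpam} for the renormalization constants $c_\delta-c_\mu$.
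\end{theorem}

\begin{proof}
By~\eqref{eq:joint} and the Skorokhod representation theorem we may assume that $u^0_N\to u^0$ in $\CB$ and $\CF\xi_N(k)\to\CF\xi(k)$ for all $k$, almost surely. This affects neither the law of $u_N$ nor (H$_{\mathrm{mart}}$). Take any sequence of values $\delta\to0$, and arrange the equations~\eqref{eq:lattice} and~\eqref{eq:mollified} alternately into a single sequence. Let $S^n_t$ be the solution operator of the $n$-th equation, which for~\eqref{eq:lattice} acts on $\CP_N$ through $\CE_N$. Let $f_n$ be its initial condition, so that $f_n\to u^0$ in $\CB$.

Proposition~\ref{prop:besov} and Corollary~\ref{cor:K} give random constants $C_n$, bounded in probability, such that $S^n_t$ has norm at most $C_n$ with respect to $\|\cdot\|_\CB$ for all $t\le T$. So for fixed $L$, for $f=u^0_L\in\CP_L$, and for all large $n,n'$,
\[
 \sup_{t\le T}\|S^n_tf_n-S^{n'}_tf_{n'}\|_\CB\le C_n\|f_n-f\|_\CB+C_{n'}\|f_{n'}-f\|_\CB+\sup_{t\le T}\|(S^n_t-S^{n'}_t)f\|_\CB .
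\]
Since $\|\cdot\|_\CB\lesssim\|\cdot\|_{L^2}$, Proposition~\ref{prop:conv} shows that the last term tends to zero in probability as $n,n'\to\infty$. The other two terms are small in probability when $L$, $n$ and $n'$ are large. Hence $(S^nf_n)_n$ is Cauchy in probability in the Banach space $C([0,T],\CB)$. Its subsequences $(\CE_Nu_N)$ and $(u_\delta)$ therefore converge to the same limit. The statement about $c_N$ follows from Lemma~\ref{lem:symbol}.
\end{proof}

\begin{remark}
The case $\kappa=0$ is the main theorem of~\cite{CGP}. It is stated there with $c_N$, and the finite shift $c_\mu$ is not displayed. Allowing $\kappa>0$, a possibility mentioned in~\cite{CGP}, requires no extra work here, and it covers the Kronecker delta with $\theta=-2$. In that case $u^0_N$ is the Dirichlet kernel, whose $L^1$ norm is $O(\log^2N)$. It converges to the Dirac mass in $B^{-\kappa}_{1,\infty}$ for every $\kappa>0$, but not for $\kappa=0$.
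\end{remark}

\section{Semigroup analysis of the approximating equations}\label{sec:semigroup}

\subsection{Common notation and the heat kernel}

We treat~\eqref{eq:lattice} and~\eqref{eq:mollified} together, with the following notation.
\[
\begin{array}{l|cccccc}
 & G & E & \lambda(k) & V & \nu & c\\ \hline
 \text{lattice case} & \T_N^2 & E_N & \lambda_N(k) & \xi_N & \eps^{-2}\mathbf 1_{\{0\}} & \tilde c_N\\
 \text{mollified case} & \T^2 & \Z^2 & |k|^2 & \xi_\delta & \rho_\delta*\rho_\delta & c_\delta
\end{array}
\]
In the mollified case we put $\eps=0$. In both cases $\nu$ is an even probability density on $G$, and
\begin{equation}\label{eq:cov}
 \E[V(x)V(y)]=\nu(x-y),\qquad c=(2\pi)^{-2}\sum_{k\in E\setminus\{0\}}\frac{\CF\nu(k)}{\lambda(k)} .
\end{equation}
The free semigroup $P_t$ is the convolution with the probability density
\[
 h_t(x)=(2\pi)^{-2}\sum_{k\in E}e^{-t\lambda(k)}e^{i\langle k,x\rangle},\qquad x\in G.
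\]
We write $S_t$ for the semigroup with potential $V-c$, and $R_t=S_t-P_t$. The operators $A_t$ and $B_t$ are defined by~\eqref{eq:AB}, where $V$ acts by multiplication, all $s_i$ are positive, and $\mathrm ds$ stands for $\mathrm ds_1$ and $\mathrm ds_1\mathrm ds_2$ respectively. Recall that $Q_t=P_t+A_t+B_t$.

We denote by $\|\cdot\|$ the operator norm on $L^\infty(G)$ and by $\|\cdot\|_{q\to q}$ the one on $L^q(G)$. All operators just defined are real and symmetric. For such an operator $W$, duality and the Riesz--Thorin theorem give
\begin{equation}\label{eq:schur}
 \|W\|_{q\to q}\le\|W\|,\qquad 1\le q\le\infty .
\end{equation}
Constants hidden in $\lesssim$ are deterministic and independent of $N$ and $\delta$. We may assume $T\ge1$, and we write $\ell_t=\log(e/t)$.

\begin{lemma}\label{lem:heat}
For $0<r,s\le t\le1$ we have
\[
 \|h_s\|_{L^\infty}=h_s(0)\lesssim\frac1s,\qquad h_s(0)^{1/2}\int_Gh_r^{1/2}\lesssim\Big(\frac{t\ell_t}s\Big)^{1/2}.
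\]
\end{lemma}

\begin{proof}
Since $\lambda(k)\ge a|k|^2$ on $E$ and $E_N$ has $N^2$ elements, $\|h_s\|_{L^\infty}=h_s(0)\lesssim(s+\eps^2)^{-1}$. Let $|x|$ be the distance to $0$ in $\T^2$. On $\R^2$, both the walk and the Brownian motion have second moment $4r$ at time $r$, so $\int_G|x|^2h_r(x)\dd x\le4r$. By the Cauchy--Schwarz inequality,
\[
 \Big(\int_Gh_r^{1/2}\Big)^2\le\int_G(t+\eps^2+|x|^2)h_r(x)\dd x\int_G\frac{\mathrm dx}{t+\eps^2+|x|^2}\lesssim(t+\eps^2)\,\ell_t .
\]
Now use $(t+\eps^2)/(s+\eps^2)\le t/s$.
\end{proof}

\subsection{The doubling argument}

Because $p>6$ and $\kappa<1-2/p$, we can fix $\gamma$ with
\[
 \max\Big\{\frac13,\frac\kappa2\Big\}<\gamma<\frac12-\frac1p .
\]
Let $\D=\{1,\frac12,\frac14,\dots\}$. The potential enters the estimates of this section only through the number
\begin{equation}\label{eq:K}
 K=1+\sum_{t\in\D}\big(t^{-\gamma}\|A_t\|+t^{-2\gamma}\|B_t\|\big).
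\end{equation}
The letter $C$ denotes constants of the form $F(K)$, where $F$ is a deterministic increasing function that may change from line to line but does not depend on $N$ or $\delta$.

\begin{proposition}\label{prop:doubling}
We have $\|S_t-Q_t\|\le Ct^{3\gamma}$ for $t\in\D$, and $\|R_t\|\le Ct^\gamma$ for $t\in[0,T]$. In particular, $\|S_t\|\le C$ for $t\in[0,T]$.
\end{proposition}

\begin{proof}
In the integrals defining $A_{2t}$ and $B_{2t}$, each factor $V$ acts either before or after time $t$. Splitting the integrals accordingly gives
\[
 A_{2t}=A_tP_t+P_tA_t,\qquad B_{2t}=B_tP_t+P_tB_t+A_t^2,
\]
where the counterterm is split as $2ctP_{2t}=(ctP_t)P_t+P_t(ctP_t)$. Hence $Q_t^2-Q_{2t}=A_tB_t+B_tA_t+B_t^2$. For $t\in\D$ this has norm at most $3K^2t^{3\gamma}$, and $\|Q_t\|\le1+2Kt^\gamma$. The error $D_t=S_t-Q_t$ satisfies
\[
 D_{2t}=S_t^2-Q_{2t}=Q_tD_t+D_tQ_t+D_t^2+(Q_t^2-Q_{2t}).
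\]
For $d(t)=t^{-3\gamma}\|D_t\|$ and $t\in\D$ we obtain
\begin{equation}\label{eq:rec}
 2^{3\gamma}d(2t)\le\big(2+4Kt^\gamma+t^{3\gamma}d(t)\big)\,d(t)+3K^2 .
\end{equation}
Let $\sigma=2^{3\gamma}-2>0$ and $\Lambda=6K^2/\sigma$, and let $t_0$ be the largest element of $\D$ with $4Kt_0^\gamma+\Lambda t_0^{3\gamma}\le\sigma/2$. If $t\le t_0$ and $d(t)\le\Lambda$, then the right hand side of~\eqref{eq:rec} is at most $(2+\sigma)\Lambda$, so $d(2t)\le\Lambda$.

To start the induction, note that $V$ is a bounded function for fixed $N$ or $\delta$. So Duhamel's formula shows that, as $t\to0$, both $S_t$ and $Q_t$ equal $P_t+A_t-ctP_t+O(t^2)$. The constant in $O(t^2)$ is not uniform, but all we need is that $d(t)\to0$, which holds as $3\gamma<2$. Therefore $d(t)\le\Lambda$ for all $t\in\D$ with $t\le t_0$. Another $\log_2(1/t_0)$ applications of~\eqref{eq:rec} give $d\le C$ on all of $\D$.

It follows that $\|R_t\|\le Ct^\gamma$ for $t\in\D$. If $t=t_1+\dots+t_n$, then expanding $S_t=\prod_i(P_{t_i}+R_{t_i})$ yields
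\[
 \|R_t\|\le\exp\Big(\sum_i\|R_{t_i}\|\Big)-1 .
\]
Write $t\in[0,T]$ as a sum of $\lfloor t\rfloor$ ones, of distinct elements of $\D$, and of an arbitrarily small remainder $r$. The sum in the exponent is then at most $Ct^\gamma+\|R_r\|$, and $\|R_r\|\to0$ as $r\to0$ because $V$ is bounded. This proves the second bound.
\end{proof}

\subsection{Bounds in Besov spaces}

In the lattice case we identify functions on $\T^2_N$ with elements of $\CP_N$ through $\CE_N$. For $1<q<\infty$ this changes $L^q$ norms only by bounded factors, see Lemma~\ref{lem:MZ}.

\begin{proposition}\label{prop:besov}
We have $\sup_{t\le T}\|S_tf\|_\CB\le C\|f\|_\CB$, for all $f\in\CP_N$ in the lattice case and for all $f\in\CB$ in the mollified case.
\end{proposition}

\begin{proof}
In the mollified case $V$ is smooth, so $(S_t)$ is a strongly continuous semigroup on $\CB$. By density it therefore suffices, in both cases, to consider trigonometric polynomials $f$ with frequencies in $E$. Since $P_tf$ is an average of translates of $f$, we have $\|P_tf\|_\CB\le\|f\|_\CB$. It remains to bound $R_tf$. All norms in this proof are taken on $\T^2$.

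Since $\kappa<2\gamma$, there are $q\in(1,2)$ and $\beta\in(0,2)$ with $\kappa+2-2/q<\beta\gamma$. By Proposition~\ref{prop:doubling}, \eqref{eq:schur} and Lemma~\ref{lem:MZ}, the operators $R_t$ and $S_t$ have norms at most $Ct^\gamma$ and $C$ with respect to $\|\cdot\|_{L^q}$. Let $f_j=\Delta_jf$ and $s=2^{-\beta j}$. We claim that
\begin{equation}\label{eq:block}
 \|R_tf_j\|_{L^q}\le Cs^\gamma\|f_j\|_{L^q},\qquad t\in[0,T].
\end{equation}
This is clear if $t\le s$ or $j=-1$. Otherwise we use the identity
\[
 R_t=S_{t-s}R_s+R_{t-s}P_s .
\]
The first term has norm at most $Cs^\gamma$. For the second, $f_j$ has frequencies $|k|\gtrsim2^j$, so Parseval's identity and Bernstein's inequality (Lemma~\ref{lem:bernstein}) give, for some $a'>0$,
\[
 \|P_sf_j\|_{L^q}\lesssim\|P_sf_j\|_{L^2}\lesssim\exp\big(-a'2^{(2-\beta)j}\big)\,2^j\|f_j\|_{L^1}\lesssim s^\gamma\|f_j\|_{L^q}.
\]
This proves~\eqref{eq:block}. Summing over $j$ and using Bernstein's inequality again,
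\[
 \|R_tf\|_\CB\lesssim\|R_tf\|_{L^q}\le C\sum_{j\ge-1}2^{j(\kappa+2-2/q-\beta\gamma)}\|f\|_\CB\le C\|f\|_\CB.\qedhere
\]
\end{proof}

\section{Convergence of the potential and its iterated integrals}\label{sec:stoch}

It remains to show that $K$ is bounded in probability and that $S_tf$ converges for trigonometric polynomials $f$.

\subsection{Martingale arguments and convergence to the white noise}\label{sec:mart}

\begin{lemma}\label{lem:clt}
The sequence $\CF\xi_N$ converges in distribution in $\mathbb{C}^{\Z^2}$ to $\CF\xi$, where $\xi$ is a white noise on $\T^2$.
\end{lemma}

\begin{proof}
By the Cram\'er--Wold theorem it suffices to consider $\int\varphi\,\xi_N=\sum_k\eps\varphi(\eps\zeta(k))Y_k$ for a real trigonometric polynomial $\varphi$. The conditional variances of the summands add up to $\int_{\T_N^2}\varphi^2$, which tends to $\int_{\T^2}\varphi^2$. Their $p$-th absolute moments add up to $O(\eps^{p-2})$. So Lemma~\ref{lem:mclt} applies.
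\end{proof}

\begin{lemma}\label{lem:chaos}
Let $m\in\{1,2\}$ and $f\in L^2(G^m)$, and set $I(f)=\int_{G^m}f(z)V(z_1)\cdots V(z_m)\dd z$. Then
\[
 \|I(f)-\E[I(f)]\|_{L^{p/m}(\Omega)}\lesssim\|f\|_{L^2(G^m)} .
\]
\end{lemma}

\begin{proof}
We may take $f$ real. Write $V=\sum_kY_k\phi_k$. In the lattice case the $Y_k$ are those of (H$_{\mathrm{mart}}$), and the $\phi_k=\eps^{-1}\mathbf 1_{\{\eps\zeta(k)\}}$ are orthonormal. In the mollified case the $Y_k$ are independent standard normal variables, and the $\phi_k$ are the elements of the real trigonometric orthonormal basis, convolved with $\rho_\delta$. In both cases the coefficients $f_k=\int f\phi_k$, respectively $f_{kl}=\int f\,\phi_k\otimes\phi_l$, have $\ell^2$ norm at most $\|f\|_{L^2}$.

For $m=1$ the claim is Burkholder's inequality, Lemma~\ref{lem:burkholder}, applied to $\sum_kf_kY_k$. For $m=2$ we have $I(f)-\E[I(f)]=\sum_kd_k$ with the martingale differences
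\[
 d_k=f_{kk}(Y_k^2-1)+Y_k\sum_{l<k}(f_{kl}+f_{lk})Y_l .
\]
H\"older's inequality and Lemma~\ref{lem:burkholder} give $\|d_k\|_{L^{p/2}(\Omega)}^2\lesssim\sum_{l\le k}(f_{kl}^2+f_{lk}^2)$. Now apply Lemma~\ref{lem:burkholder} to $\sum_kd_k$.
\end{proof}

\subsection{Bounds on the iterated integrals}

For $m\in\{1,2\}$ and $s=(s_0,\dots,s_m)\in(0,\infty)^{m+1}$ let $|s|=s_0+\dots+s_m$ and
\[
 W_s=P_{s_0}VP_{s_1}\cdots VP_{s_m}-\E[P_{s_0}VP_{s_1}\cdots VP_{s_m}].
\]
Then $\int_{|s|=t}W_s\dd s$ equals $A_t$ for $m=1$, and $B_t-\E[B_t]$ for $m=2$.

\begin{lemma}\label{lem:fluct}
For $|s|=t\le1$ we have
\[
 \E[\|W_s\|_{2\to2}]\lesssim(s_0\cdots s_m)^{-1/2},\qquad
 \E[\|W_s\|]\lesssim(t\ell_t)^{1/2}\,s_0^{-m/p}\,(s_0\cdots s_m)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $q=p/m$. The kernel of $W_s$ is $W_s(x,y)=I(f)-\E[I(f)]$, where $f(z)=\prod_{i=0}^mh_{s_i}(z_i-z_{i+1})$ with $z_0=x$ and $z_{m+1}=y$. We use $\|f\|_{L^2}^2\le\|f\|_{L^\infty}\|f\|_{L^1}$, and $\|f\|_{L^1}=h_{|s|}(x-y)$ by the semigroup property. So Lemma~\ref{lem:chaos} gives
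\begin{equation}\label{eq:kernel}
 \|W_s(x,y)\|_{L^q(\Omega)}^2\lesssim h_{s_0}(0)\cdots h_{s_m}(0)\,h_{|s|}(x-y).
\end{equation}
Integrating in $x$ and $y$ bounds the second moment of the Hilbert--Schmidt norm of $W_s$, and the first claim follows.

For the second claim write $W_s=P_{s_0/2}W_{s'}$ with $s'=(s_0/2,s_1,\dots,s_m)$, and let $w(x)=\int_G|W_{s'}(x,y)|\dd y$. By Jensen's inequality,
\[
 \|W_s\|\le\|P_{s_0/2}w\|_{L^\infty}\le h_{s_0/2}(0)^{1/q}\|w\|_{L^q(G)}\lesssim s_0^{-m/p}\|w\|_{L^q(G)}.
\]
Minkowski's inequality, \eqref{eq:kernel} for $s'$, and Lemma~\ref{lem:heat} give $\|w(x)\|_{L^q(\Omega)}\lesssim(t\ell_t)^{1/2}(s_0\cdots s_m)^{-1/2}$ for every $x$. By Fubini's theorem the same bound holds for $\E[\|w\|_{L^q(G)}]$.
\end{proof}

We turn to $\E[B_t]$, the only term for which the value of $c$ matters. By~\eqref{eq:cov}, the operator $\Gamma_s=\E[VP_sV]$ is the convolution with $\nu h_s$. Its symbol is
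\[
 g_s(k)=(2\pi)^{-2}\sum_{l\in E}e^{-s\lambda(l)}\CF\nu(k-l),\qquad\text{and}\qquad|g_s(k)|\le h_s(0).
\]
Convolutions commute, so $\E[B_t]=\int_0^t(t-s)P_{t-s}\Gamma_s\dd s-ctP_t$. We rewrite this as
\begin{equation}\label{eq:mean}
 \E[B_t]=\int_0^tJ_{s,t}\dd s-b_t\,tP_t,\qquad J_{s,t}=(t-s)P_{t-s}\Gamma_s-g_s(0)\,tP_t,
\end{equation}
where, by the formula for $c$ in~\eqref{eq:cov},
\begin{equation}\label{eq:b}
 b_t=c-\int_0^tg_s(0)\dd s=(2\pi)^{-2}\Big(\sum_{k\in E\setminus\{0\}}\frac{\CF\nu(k)e^{-t\lambda(k)}}{\lambda(k)}-t\Big).
\end{equation}

\begin{lemma}\label{lem:mean}
For $0<s<t\le1$ we have $|b_t|\lesssim\ell_t$ and $\|J_{s,t}\|\lesssim(t\ell_t/s)^{1/2}$.
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:b} and $\lambda(k)\ge a|k|^2$. For the second, let $r=t-s$ and $g=g_s(0)\lesssim1/s$, and write
\[
 J_{s,t}=rP_r(\Gamma_s-g)+g\,r(P_r-P_t)-g\,sP_t .
\]
The third term has norm $\lesssim1$. The first term vanishes in the lattice case. In the mollified case it is the convolution with $r\int(h_r(\cdot-z)-h_r)h_s(z)\nu(z)\dd z$, where $h$ is the periodized Gaussian kernel. Its norm is thus at most $r\|\nabla h_r\|_{L^1}\sup_z|z|h_s(z)\lesssim(r/s)^{1/2}$.

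For the second term, the inequality $e^{-r\lambda}-e^{-t\lambda}\le s\lambda e^{-r\lambda}\le(s/r)e^{-r\lambda/2}$ gives $\|h_r-h_t\|_{L^\infty}\le(s/r)h_{r/2}(0)$. Hence, by Lemma~\ref{lem:heat},
\[
 r\|P_r-P_t\|\le r\,\|h_r-h_t\|_{L^\infty}^{1/2}\int_G\big(h_r^{1/2}+h_t^{1/2}\big)\lesssim(st\ell_t)^{1/2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:K}
The number $K$ in~\eqref{eq:K} satisfies $\E[K]\lesssim1$. In particular, the constants $C$ of Section~\ref{sec:semigroup} are bounded in probability, uniformly in $N$ and $\delta$.
\end{corollary}

\begin{proof}
Since $m/p<1/2$, the second bound of Lemma~\ref{lem:fluct} is integrable over $\{|s|=t\}$. By scaling, and by Lemma~\ref{lem:mean} for the expectation,
\[
 \E[\|A_t\|]\lesssim t^{1/2-1/p}\ell_t^{1/2},\qquad \E[\|B_t-\E[B_t]\|]\lesssim t^{1-2/p}\ell_t^{1/2},\qquad\|\E[B_t]\|\lesssim t\ell_t .
\]
As $\gamma<1/2-1/p$, the expectations of the terms in~\eqref{eq:K} are summable.
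\end{proof}

\subsection{Convergence of the semigroups}

We return to the sequence of equations from the proof of Theorem~\ref{thm:main} and mark the objects belonging to the $n$-th equation with an index $n$. All operators are now regarded as operators on $L^2(\T^2)$. In the lattice case they act on $\CP_N$ and are extended by zero on its orthogonal complement, which does not change $\|\cdot\|_{2\to2}$. Accordingly we set $\lambda(k)=\infty$ for $k\notin E$. For every $k\in\Z^2$ we then have $\lambda^n(k)\ge a|k|^2$ and
\begin{equation}\label{eq:modes}
 \lambda^n(k)\to|k|^2,\qquad\CF\nu^n(k)\to1,\qquad\CF V^n(k)\to\CF\xi(k)\quad\text{in }L^2(\Omega).
\end{equation}
Indeed, the last convergence holds almost surely, and $\sup_{n,k}\|\CF V^n(k)\|_{L^p(\Omega)}<\infty$ by Lemma~\ref{lem:chaos}.

\begin{lemma}\label{lem:Q}
For fixed $t\in(0,1]$ we have $\E[\|Q^n_t-Q^{n'}_t\|_{2\to2}]\to0$ as $n,n'\to\infty$.
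\end{lemma}

\begin{proof}
Fix $s_0,s_1,s_2>0$. In the Fourier basis, the $(k,k')$ entry of $P_{s_0}VP_{s_1}VP_{s_2}$ is
\[
 (2\pi)^{-4}\sum_{l\in\Z^2}e^{-s_0\lambda(k)-s_1\lambda(l)-s_2\lambda(k')}\,\CF V(k-l)\,\CF V(l-k').
\]
By~\eqref{eq:modes} each summand converges in $L^1(\Omega)$. Its $L^1(\Omega)$ norm is $\lesssim e^{-a(s_0|k|^2+s_1|l|^2+s_2|k'|^2)}$, which is summable in $(k,l,k')$. The operator norm is at most the sum of the absolute values of the entries, so dominated convergence gives $\E[\|W^n_s-W^{n'}_s\|_{2\to2}]\to0$ for $m=2$. For $m=1$ the same argument applies to the entries $(2\pi)^{-2}e^{-s_0\lambda(k)-s_1\lambda(k')}\CF V(k-k')$. The first bound of Lemma~\ref{lem:fluct} allows us to integrate over $\{|s|=t\}$. This settles $A_t$ and $B_t-\E[B_t]$.

By~\eqref{eq:modes} and dominated convergence, $b^n_t$ and $g^n_s(k)$ converge. So for fixed $0<s<t$ the symbols of the Fourier multipliers $P^n_t$ and $J^n_{s,t}$ converge pointwise. They are $\lesssim s^{-1}e^{-a(t-s)|k|^2}$, hence they converge uniformly, and the multipliers converge in $\|\cdot\|_{2\to2}$. Lemma~\ref{lem:mean} and~\eqref{eq:schur} allow us to integrate over $s$ in~\eqref{eq:mean}. This settles $P_t$ and $\E[B_t]$.
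\end{proof}

\begin{proposition}\label{prop:conv}
For every $L$, as $n,n'\to\infty$,
\[
 \sup\big\{\|(S^n_t-S^{n'}_t)f\|_{L^2}:\ t\in[0,T],\ f\in\CP_L,\ \|f\|_{L^2}\le1\big\}\to0\qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
Let $n,n'$ be so large that the lattice equations involved have $N\ge L$. We use Proposition~\ref{prop:doubling} in the norm $\|\cdot\|_{2\to2}$, as~\eqref{eq:schur} permits, with constants $C$ that depend on $\max\{K^n,K^{n'}\}$. Fix $\tau\in\D$ and write $t=j\tau+r$ with an integer $j\le T/\tau$ and $0\le r<\tau$. Then
\[
 (S^n_t-S^{n'}_t)f=\sum_{i=0}^{j-1}(S^n_\tau)^i(S^n_\tau-S^{n'}_\tau)(S^{n'}_\tau)^{j-1-i}S^n_rf+(S^{n'}_\tau)^j(S^n_r-S^{n'}_r)f .
\]
All the powers are values of the semigroups at times in $[0,T]$, so they have norm at most $C$. Moreover,
\[
 \|S^n_\tau-S^{n'}_\tau\|_{2\to2}\le C\tau^{3\gamma}+\|Q^n_\tau-Q^{n'}_\tau\|_{2\to2},
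\]
and for both equations $\|S_rf-f\|_{L^2}\le\|R_rf\|_{L^2}+\|P_rf-f\|_{L^2}\le C\tau^\gamma+\tau L^2$. The supremum in the statement is therefore at most
\[
 C\big(\tau^{3\gamma-1}+\tau^\gamma+\tau L^2+\tau^{-1}\|Q^n_\tau-Q^{n'}_\tau\|_{2\to2}\big).
\]
By Corollary~\ref{cor:K} the constant $C$, which does not depend on $\tau$, is bounded in probability. Let first $n,n'\to\infty$, using Lemma~\ref{lem:Q}, and then $\tau\to0$, using $3\gamma>1$.
\end{proof}

\appendix

\section{Classical results used in the proof}

\begin{lemma}[Burkholder's inequality; \cite{HH}, Theorem~2.10, combined with Minkowski's inequality]\label{lem:burkholder}
For $2\le r<\infty$ and martingale differences $(d_k)$ we have $\|\sum_kd_k\|_{L^r(\Omega)}^2\lesssim\sum_k\|d_k\|^2_{L^r(\Omega)}$, with a constant that depends only on $r$.
\end{lemma}

\begin{lemma}[Martingale central limit theorem; \cite{HH}, Corollary~3.1 and the remarks following it]\label{lem:mclt}
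For each $N$ let $(d_{N,k})_k$ be a finite sequence of martingale differences. Assume that the sum of their conditional variances converges in probability to a constant $\sigma^2$, and that $\sum_k\E[|d_{N,k}|^r]\to0$ for some $r>2$. Then $\sum_kd_{N,k}$ converges in distribution to the centered normal law with variance $\sigma^2$.
\end{lemma}

\begin{lemma}[Marcinkiewicz--Zygmund inequality; \cite{Zygmund}, Chapter~X, Theorem~7.5, applied in each variable]\label{lem:MZ}
For $1<q<\infty$ and $f\in\CP_N$ we have $\|f\|_{L^q(\T^2_N)}\lesssim\|f\|_{L^q(\T^2)}\lesssim\|f\|_{L^q(\T^2_N)}$, with constants that depend only on $q$.
\end{lemma}

\begin{lemma}[Bernstein's inequality; periodic version of \cite{BCD}, Lemma~2.1]\label{lem:bernstein}
For $1\le q\le\infty$ and $j\ge-1$ we have $\|\Delta_jf\|_{L^q(\T^2)}\lesssim2^{j(2-2/q)}\|\Delta_jf\|_{L^1(\T^2)}$.
\end{lemma}

\end{document}
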